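\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\allowdisplaybreaks
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}

\begin{document}

\title{\bf Warm Modified Chaplygin Gas Inflation on the Brane with a
Viscous Bath at Any Mean Free Path}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study warm inflation in the high dissipative regime with the viscous
fluid replaced by a relativistic gas of arbitrary collision time $\tau$.
For a dissipation coefficient $\Gamma\propto T^c$, $c\ge0$, we derive the
scalar power spectrum at leading order in slow roll. Its growth factor
behaves as $R^\gamma$ at large $R=\Gamma/3H$, where
$\gamma=3c\,[1+\Pi/(\rho+P)]\ge 9c/4$ and $\Pi$ is the bulk viscous
pressure. Shear viscosity does not enter the exponent. We also prove a
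lower bound of this form with a constant independent of $\tau$, for every
$\tau$ in a massless gas and for small $H\tau$ in a massive one. Viscosity
therefore cannot remove the growing mode in these baths, although it does
so in Navier--Stokes theory. We then obtain the spectral index, its running
and the tensor-to-scalar ratio of intermediate modified Chaplygin gas
inflation on the brane, and compare them with ACT and BICEP/Keck data.
\end{abstract}

\section{Introduction}

In warm inflation, the inflaton feeds a heat bath through a friction
$\Gamma$, and thermal noise seeds the density perturbations
\cite{berera,hmb}. The bath is never exactly in equilibrium. This is usually
described by a bulk viscous pressure $\Pi=-3\xi H$ and a shear viscosity.
Such a description needs wavelengths longer than the mean free path. The
inflaton fluctuations, however, are generated at the physical wavenumber
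$\sqrt{\Gamma H}$. With a collision time $\tau$ and $R=\Gamma/3H$,
hydrodynamics thus requires $H\tau\sqrt R\ll1$. This fails at large
viscosity, and it fails at any fixed viscosity when $R$ is large enough.

Del Campo et al. \cite{dhp} analyzed perturbations of warm inflation with
viscous pressure, and Setare and Kamali \cite{sk} carried the model to the
brane. Jawad et al. \cite{jir} added the modified Chaplygin gas (MCG) and
intermediate expansion. They considered $\Gamma=V(\phi)$ and constant
$\Gamma$, and reported agreement with WMAP and Planck in both cases.

Graham and Moss \cite{gm} showed that $\Gamma\propto T^c$ produces a growing
mode, which multiplies the spectrum by $G\propto R^{3c}$ for a perfect
fluid. With Navier--Stokes shear viscosity, they found that $c$ is replaced
by $2c/[1+(1+24cH\tau/5)^{1/2}]$. Bastero-Gil et al. \cite{bbr} found
numerically that the growing mode disappears once the shear viscosity
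exceeds $3\rho/H$. Bulk viscosity and viscous noise were included in
\cite{bbmr}, where the suppression is only partial. Present codes
\cite{wi2,swim} and the effective theory of Nishii et al. \cite{nns} also
treat the bath as a fluid. Boltzmann equations have been applied to the
homogeneous bath \cite{bbrr} and to inflaton quanta in a fluid bath
\cite{mir}. We are not aware of a calculation of $G$ in which the bath
itself streams freely.

Here we give such a calculation. The Friedmann equation enters only through
the background, so the results also apply to warm inflation in general
relativity. The paper is arranged as follows. Section \textbf{2} recalls the
braneworld model. Section \textbf{3} introduces the kinetic bath and its
viscous pressure. In section \textbf{4}, we derive the spectrum, its
large-$R$ limit (Result 1) and a bound independent of the viscosity
(Result 2), and then examine variable and constant dissipation
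coefficients. Section \textbf{5} concludes.

\section{Braneworld Model}

On a flat brane of tension $\lambda$ without dark radiation \cite{sms}, the
Chaplygin-inspired \cite{bd} Friedmann equation of \cite{jir} reads, during
slow roll,
\begin{equation}\label{fr}
H^2=\frac{8\pi}{3M_4^2}\rho_c\Big(1+\frac{\rho_c}{2\lambda}\Big),\qquad
\rho_c=\Big(\frac{\beta}{1+\omega}+\upsilon V^{(1+\sigma)(1+\omega)}
\Big)^{\frac1{1+\sigma}}.
\end{equation}
Here $\beta,\omega,\sigma,\upsilon$ are the MCG constants, and we assume
$V\lesssim\rho_c$. In the high energy limit $H\propto\rho_c$, so
\begin{equation}\label{h}
h\equiv\frac{d\ln H}{d\ln V}=(1+\omega)(1-\Xi),\qquad
\Xi=\frac{\beta}{(1+\omega)\rho_c^{1+\sigma}}.
\end{equation}
In the same limit, the vacuum tensor spectrum of \cite{lmw} is
$\mathcal P_t=18H^4/(\pi^2\rho_c)$.

\section{Basic Inflationary Scenario}

With $\eta_\phi$ a unit white noise, the inflaton equation and the
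four-momentum given to the bath are \cite{bbmr}
\begin{equation}\label{lang}
\Box\phi-V_{,\phi}=\Gamma u^\mu\nabla_\mu\phi-\sqrt{2\Gamma T}\,\eta_\phi,
\qquad Q^\nu=-(\Box\phi-V_{,\phi})\nabla^\nu\phi .
\end{equation}
We write $c=\partial\ln\Gamma/\partial\ln T$ and take $c\ge0$.

The bath is a classical gas of finitely many species with masses $m_i\ge0$
and no conserved particle number. Its distribution obeys the
Anderson--Witting equation \cite{aw} with a source,
\begin{equation}\label{boltz}
p^\mu\nabla_\mu F=E_u\Big[-\frac{F-F_0}{\tau(T)}+F_0B_\mu p^\mu\Big],
\qquad F_0=e^{-E_u/T},\quad E_u=-p^\mu u_\mu .
\end{equation}
The Landau condition $T^{\mu\nu}u_\nu=-\rho(T)u^\mu$ defines $T$ and
$u^\mu$, so the collisions conserve energy and momentum. The vector $B_\mu$
is fixed by $\nabla_\mu T^{\mu\nu}=Q^\nu$. Thus the dissipated energy and
momentum are deposited with the shape of a small shift of the local
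equilibrium. We denote the equilibrium density and pressure by $\rho$ and
$P$, and set
\begin{equation*}
C=\frac{d\rho}{dT},\quad \nu=\frac1{H\tau},\quad j=\frac{d\ln\tau}{d\ln T},
\quad \chi=\frac ET,\quad v=\frac pE,\quad S=v\mu ,
\end{equation*}
where $\mu$ is the cosine between the momentum and a fixed wave vector. We
use the scalar product
\begin{equation*}
\ip{W}{Y}=\frac1C\sum\int\frac{d^3p}{(2\pi)^3}\,F_0\,\overline WY ,
\end{equation*}
summed over species and spins. Then $\|\chi\|=1$, $\ip{\chi}{S\chi}=0$ and
$\|S\chi\|^2=(\rho+P)/TC=c_s^2$. The redshift acts on $\delta F/F_0$ through
an operator $\cD$ with
\begin{equation}\label{D}
\cD=-p\partial_p+v^2\chi,\qquad \cD^*=p\partial_p+3,\qquad \cD+\cD^*\ge3 .
\end{equation}

In the steady state, write $F=F_0(1+\Delta/\nu)$. The source in
Eq.~(\ref{boltz}), divided by $EH$, is $\kappa\chi F_0$ for some constant
$\kappa$. Hence
\begin{equation}\label{Del}
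(\nu+\cD)\Delta=\nu(\kappa-v^2)\chi,\qquad
F_0\Delta=\nu\int_0^\infty e^{-\nu l}\big[(\kappa-v^2)\chi F_0\big](pe^l)\,dl .
\end{equation}
The Landau condition $\ip{\chi}{\Delta}=0$ makes $\kappa$ a positive
average of $v^2$, so $0<\kappa\le1$. It follows that $|\Delta|\le1+\chi$ for
every $\nu$. Also $F>0$, because $(\nu-p\partial_p)F=(\nu+\kappa\chi)F_0$.
The energy moment of this equation gives
\begin{equation}\label{w}
\Gamma\dot\phi^2=3Hw,\qquad w=\rho+P+\Pi,\qquad \kappa=\frac{3w}{TC},
\qquad \Pi=\frac{TC}{3\nu}\ip{v^2\chi}{\Delta}.
\end{equation}
As $H\tau\to0$, we have $\Delta\to(3c_s^2-v^2)\chi$ and recover
$\Pi=-3\xi H$ with $\xi=\tau TC\|(v^2/3-c_s^2)\chi\|^2$. At any $\tau$, both
$P$ and $P+\Pi$ lie in $[0,\rho/3]$. Therefore
\begin{equation}\label{gam}
b\equiv\frac{3w}{\rho+P}\in\Big[\frac94,4\Big],\qquad
\gamma\equiv cb=3c\Big(1+\frac{\Pi}{\rho+P}\Big)\ge\frac{9c}4 .
\end{equation}
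A massless gas has $\Pi=0$, $\kappa=1$ and $\gamma=3c$.

For $R\gg1$, slow roll gives $\dot V=-3Hw$. The intermediate scale factor
\cite{barrow} has $N=\ln a=At^f$ with $0<f<1$, so
\begin{equation}\label{eps}
\epsilon=-\frac{\dot H}{H^2}=\frac{3hw}{V}=\frac{1-f}{fN}.
\end{equation}

\section{Perturbations}

As in \cite{gm,bbr}, we work at zeroth order in slow roll with $T\gg H$.
The background is held constant, and metric perturbations, whose sources
are of order $\epsilon$, are dropped. A prime denotes $d/dN$, and
\begin{equation*}
\zeta=\frac{H\delta\phi}{\dot\phi},\quad Y=\frac{\delta F}{F_0},\quad
z=\frac k{aH}=e^s,\quad \alpha=\frac1{3R}.
\end{equation*}
The Landau condition gives $\theta\equiv\delta T/T=\ip{\chi}{Y}$ and the
velocity $U=3\ip{S\chi}{Y}/\kappa$.

Let $J$ be the orthogonal projector on the span of $\chi$ and $S\chi$, and
put $Y_\perp=(1-J)Y$. We divide the right side of Eq.~(\ref{boltz}) by $EH$,
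linearize it and divide by $F_0$. Up to terms in that span, the result is
\begin{equation*}
-\nu Y+\theta(j\Delta+\kappa\chi^2)+US(\Delta+\kappa\chi^2).
\end{equation*}
The part in the span is fixed by the transfer of energy,
$3Hw(c\theta+2\zeta'-\eta)$, and of momentum, $-3iHwz\zeta$. We obtain
\begin{eqnarray}\label{z}
\eta&=&\alpha(\zeta''+3\zeta'+z^2\zeta)+\zeta'+c\theta,\\\label{Y}
Y'&=&-(izS+L)Y-ibz\zeta S\chi+\kappa(c\theta+2\zeta'-\eta)\chi+\eta_b,\\
\label{L}
L&=&\cD+(1-J)\big(\nu-|Z_0\rangle\langle\chi|-|Z_1\rangle\langle S\chi|\big),
\end{eqnarray}
where $Z_0=j\Delta+\kappa\chi^2$ and $Z_1=3S(\Delta+\kappa\chi^2)/\kappa$.
The functions $Z_0$, $Z_1$, $L\chi$, $L^*\chi$ and $LS\chi$ are bounded by
polynomials in $\chi$, uniformly in $\nu$.

By Eq.~(\ref{lang}), the noise $\eta$ has dimensionless power
$z^3TH^3/(3\pi^2w)$ per e-fold. The collision noise $\eta_b$ is independent
of $\eta$, and its covariance is this power times an operator
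$\mathcal N\ge0$. Near equilibrium $\mathcal N=\kappa\nu(1-J)$. We need only
that $\mathcal N$ is bounded and independent of $R$.

The origin of $\gamma$ can be read from Eq.~(\ref{Y}). The thermal shift
$Y=-b\zeta\chi$ cancels the force term for every $z$, and Eq.~(\ref{z}) then
suggests $\zeta'=\gamma\zeta$. We must show that streaming disperses the rest
of $Y$, and that the growing mode has a nonzero amplitude.

\subsection{Scalar Power Spectrum}

At $z=\alpha=0$ and without noise, the equations reduce to $Y'=-L_cY$ with
$L_c=L+c\kappa|\chi\rangle\langle\chi|$. We require the background to be
stable:
\begin{equation}\tag{H}
\|e^{-NL_c}\|\ \mbox{decays exponentially as } N\to\infty .
\end{equation}
This is verified in section \textbf{4.3}. Stability extends to small
$\alpha$. Indeed, at $z=0$ the variable $\hat Y=Y+2\kappa\alpha\zeta'\chi$
obeys
\begin{equation*}
\hat Y'=-L_c\hat Y+2\kappa\alpha\zeta'(L_c-3)\chi,\qquad
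\alpha\zeta''=-(1+3\alpha-2c\kappa\alpha)\zeta'-c\ip{\chi}{\hat Y},
\end{equation*}
and Duhamel's formula gives exponential decay of $\hat Y$ and $\zeta'$. The
terms containing $z=z(0)e^{-N}$ are integrable in $N$. Hence every noiseless
solution has $Y,\zeta'\to0$, and $-\zeta$ tends to the curvature
perturbation.

Consider $I=X\zeta+\alpha y\zeta'+\ip{W}{Y}$, where
\begin{eqnarray}\label{aX}
\partial_sX&=&ibz\ip{S\chi}{W}-\alpha z^2y,\\\label{ay}
\alpha\,\partial_sy&=&X-(1+3\alpha)y+2\kappa W_0,\\\label{aW}
\partial_sW&=&(izS-L^*)W-cg\chi,
\end{eqnarray}
with $W_0=\ip{\chi}{W}$ and $g=y-\kappa W_0$. We take $X,y$ real and
$W(p,-\mu)=\overline{W(p,\mu)}$. Direct differentiation gives
$I'=g\eta+\ip{W}{\eta_b}$.

We need the solution that is regular at $z=0$ with $X(0)=1$. Its Taylor
coefficients in $z$ satisfy, with $r_n=1/[1+(n+3)\alpha]$,
\begin{eqnarray}\nonumber
&&nX^{(n)}=ib\ip{S\chi}{W^{(n-1)}}-\alpha y^{(n-2)},\qquad
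y^{(n)}=r_n\big(X^{(n)}+2\kappa W_0^{(n)}\big),\\\label{rec}
&&\big[n+L_c^*-2c\kappa(1-r_n)|\chi\rangle\langle\chi|\big]W^{(n)}
=iSW^{(n-1)}-cr_nX^{(n)}\chi .
\end{eqnarray}
From now on, $K$ denotes positive constants independent of $\alpha$ and $s$.
By (H), $\|(n+L_c^*)^{-1}\|\le K/(n+1)$. Since $1-r_n\le(n+3)\alpha$, the
operator in Eq.~(\ref{rec}) has an inverse with the same type of bound for
$0\le\alpha\le\alpha_0$. The size of the $n$th coefficient is thus at most
$K/n$ times the sum of the preceding two. The series converges for all $z$
and is continuous in $\alpha\in[0,\alpha_0]$.

For this solution $I\to\zeta(\infty)$. Summing the responses to the noise
gives the thermal spectrum
\begin{equation}\label{P}
\mathcal P_s=\frac{TH^3}{3\pi^2w}\,\cI,\qquad
\cI=\int_{-\infty}^\infty z^3\big(g^2+\ip{W}{\mathcal NW}\big)ds .
\end{equation}
We define the growth factor by $G=4\alpha^{3/2}\cI/\sqrt\pi$. Then $G=1$
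corresponds to the standard amplitude
$\sqrt{3\pi R}\,TH^3/(4\pi^2\dot\phi^2)$ of \cite{hmb}.

\subsection{High Dissipative Regime}

\textbf{Result 1.} {\it Fix $c\ge0$ and a bath with $0<\tau<\infty$ which
satisfies {\rm(H)}. Then $\cA=\lim_{z\to\infty}z^{-\gamma}X(z)|_{\alpha=0}$
exists, and
\begin{equation}\label{main}
\lim_{R\to\infty}\frac{G}{(3R)^\gamma}
=\cA^2\,\frac{\Gamma_E(\gamma+\frac32)}{\Gamma_E(\frac32)},\qquad
\gamma=3c\Big(1+\frac\Pi{\rho+P}\Big),
\end{equation}
where $\Gamma_E$ is Euler's function.}

\medskip
The ratio of Gamma functions, with $\gamma=3c$, already appears in the
perfect fluid analysis of \cite{gm}. To prove the result, we subtract the
thermal shift by setting $x=X-bW_0$. Equations (\ref{aX})--(\ref{aW}) give
\begin{equation}\label{x}
\partial_sx=\gamma g+b\ip{L\chi}{W}-\alpha z^2y,\qquad
\alpha\,\partial_sy=x-(1+3\alpha)y+(2\kappa+b)W_0 .
\end{equation}

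\medskip\noindent\textbf{(i) Dispersion by streaming.} This step is a form
of velocity averaging \cite{glps}. Let $\cM(s)$ be the sum of
$|\ip{\varphi}{W}|$ over the five functions
$\varphi=\chi,\,S\chi,\,L\chi,\,Z_{0\perp},\,Z_{1\perp}$. By Eq.~(\ref{L}),
Eq.~(\ref{aW}) has the form
\begin{equation}\label{tr}
(\partial_s+p\partial_p+3+\nu-izS)W=a_0(s)\chi+a_1(s)S\chi,
\end{equation}
with $|a_0|+|a_1|\le K(\cM+|y|)$. Integration along characteristics gives
\begin{equation*}
W=\int_0^\infty e^{-(3+\nu)l+i\mu\Theta}\,[a_0\chi+a_1S\chi](s-l,pe^{-l})\,dl,
\quad \Theta=z\int_0^le^{-l'}v(pe^{-l'})\,dl' .
\end{equation*}
Since $v(pe^{-l})\ge e^{-l}v(p)$, we have $\Theta\ge zv(1-e^{-2l})/2$. Each
$\varphi$ is at most linear in $\mu$, so the angular integrals in
$\ip{\varphi}{W}$ are bounded by $K\min(1,\Theta^{-1})\le K\Theta^{-1/2}$.
The remaining momentum integrals converge. Hence
\begin{equation}\label{ker}
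\cM(s)\le Kz^{-1/2}\int_0^\infty\frac{e^{-3l}}{\sqrt{1-e^{-2l}}}\,
(\cM+|y|)(s-l)\,dl .
\end{equation}

\medskip\noindent\textbf{(ii) Growth up to freeze-out.} Put
$\varrho=\max(1,z)^\gamma$ and $\bar x(s)=1+\sup_{s'\le s}|x|/\varrho$. The
second of Eqs.~(\ref{x}) expresses $y$ as an average of past values of
$x+(2\kappa+b)W_0$, with weight $\alpha^{-1}e^{-(3+1/\alpha)l}$. For $z$
above a fixed value, the $\cM$ terms on the right of Eq.~(\ref{ker}) can
therefore be absorbed on the left after taking suprema. Below that value,
the series is uniformly bounded. Thus
\begin{equation}\label{ap}
|y|\le K\varrho\bar x,\qquad \cM\le Kz^{-1/2}\varrho\bar x .
\end{equation}

Fix $z_*$ and consider $z\le z_1=e^{s_1}=z_*/\sqrt\alpha$. The constants in
this step may depend on $z_*$. Here $|\partial_sx|\le K\varrho\bar x$, and
\begin{equation*}
\alpha\,\partial_s(y-x)=-(1+3\alpha)(y-x)-3\alpha x+(2\kappa+b)W_0
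-\alpha\,\partial_sx .
\end{equation*}
For $1\le z\le z_1$, this gives $|y-x|\le Kz^{-1/2}\varrho\bar x$, because
$\alpha\le z_*^2/z^2$. So $\hat x=xz^{-\gamma}e^{\alpha z^2/2}$ obeys
$|\partial_s\hat x|\le Kz^{-1/2}\bar x$. Gronwall's inequality yields
$\bar x\le K$, and then
\begin{equation*}
|\hat x(s)-\hat x(s')|\le Ke^{-s'/2},\qquad 0\le s'\le s\le s_1 .
\end{equation*}
At $\alpha=0$ this holds for all $s$, which proves that $\cA$ exists. At
fixed $s'$, $\hat x$ is continuous in $\alpha$. Hence $\hat x\to\cA$ as
$\alpha\to0$ at fixed $\tilde z=z\sqrt\alpha\in(0,z_*]$. Both $g-x$ and $y-x$
are $O(z^{\gamma-1/2})$. Dominated convergence now gives
\begin{equation}\label{head}
\alpha^{\gamma+3/2}\int_{-\infty}^{s_1}z^3g^2ds\ \longrightarrow\
\cA^2\int_0^{z_*}\tilde z^{2\gamma+2}e^{-\tilde z^2}d\tilde z .
\end{equation}
The limit is the same with $y$ in place of $g$, and is zero with $\cM$.

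\medskip\noindent\textbf{(iii) Shorter wavelengths.} For $z\ge z_1$, put
$\Omega=\alpha z^2-\gamma$. If $z_*$ is large, then $\Omega$ is large and
$2\Omega\le\partial_s\Omega\le4\Omega$. Equations (\ref{x}) become
\begin{equation*}
\partial_sx=-\Omega y+O(\cM),\qquad
\alpha\,\partial_sy=x-(1+3\alpha)y+O(\cM).
\end{equation*}
We use an energy with a cross term, as in hypocoercivity \cite{vil},
\begin{equation*}
\cF=\frac{x^2-4\alpha xy}{\Omega}+\alpha y^2\ge0 .
\end{equation*}
For $\alpha\le1/4$ and large $z_*$, differentiation gives
\begin{equation*}
(\partial_s+3)\cF\le-\frac{3x^2}\Omega-(2-\alpha)y^2
+K\frac{|x|(|y|+\cM)}{\Omega}+K|y|\cM\le-y^2+K\cM^2 .
\end{equation*}
We multiply by $z^3$ and integrate up to any $s_2>s_1$. We also apply
Young's convolution inequality to Eq.~(\ref{ker}), whose kernel remains
integrable after multiplication by $e^{3l/2}$. The two results are
\begin{eqnarray*}
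\int_{s_1}^{s_2}z^3y^2ds&\le&z_1^3\cF(s_1)+K\int_{s_1}^{s_2}z^3\cM^2ds,\\
\int_{s_1}^{s_2}z^3\cM^2ds&\le&\frac K{z_1}\int_{-\infty}^{s_2}z^3(\cM^2+y^2)ds .
\end{eqnarray*}
Since $z_1\to\infty$, the integrals over $[s_1,s_2]$ on the last right side
can be absorbed. Letting $s_2\to\infty$ and using step (ii), we find
$\int_{-\infty}^\infty z^3\cM^2ds=o(\alpha^{-\gamma-3/2})$ and
\begin{equation}\label{tail}
\limsup_{\alpha\to0}\ \alpha^{\gamma+3/2}\int_{s_1}^\infty z^3g^2ds
\le\frac{\cA^2z_*^{2\gamma+3}e^{-z_*^2}}{z_*^2-\gamma}.
\end{equation}

\medskip\noindent\textbf{(iv) Collision noise.} Equations (\ref{D}) and
(\ref{tr}) imply
\begin{equation*}
\tfrac12\partial_s\|W\|^2\le-(\tfrac32+\nu)\|W\|^2+K\cM(\cM+|y|).
\end{equation*}
Therefore $\nu\int z^3\|W\|^2ds\le K\int z^3\cM(\cM+|y|)ds
=o(\alpha^{-\gamma-3/2})$, and the second term of $\cI$ is negligible.
Letting $z_*\to\infty$ in Eqs.~(\ref{head}) and (\ref{tail}) proves
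Eq.~(\ref{main}). \hfill$\square$

\subsection{Bounds Independent of the Viscosity}

Result 1 would still allow $\cA$ to vanish, or to become arbitrarily small
as the viscosity changes. We now exclude both possibilities.

\medskip\noindent\textbf{Result 2.} {\it Fix $c>0$, $j$, the particle
content and the ratios $m_i/T$. There are positive constants $K$, $R_0$ and
$\nu_*$, independent of $\tau$, with the following property. Suppose that
either {\rm(a)} all masses vanish and $\tau$ is arbitrary, or {\rm(b)}
$H\tau\le1/\nu_*$. Then {\rm(H)} holds, $K^{-1}\le\cA\le K$, and}
\begin{equation}\label{low}
G\ge K^{-1}R^\gamma\qquad\mbox{\it for all }R\ge R_0 .
\end{equation}

All constants in this subsection are independent of $\nu$. We write
$x_1\asymp x_2$ when $x_1/x_2$ lies between two such positive constants.

\medskip\noindent\textbf{(i) Stability.} Equations (\ref{D}) and (\ref{L})
give
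\begin{equation*}
{\rm Re}\ip{Y}{L_cY}\ge\tfrac32\|Y\|^2+\nu\|Y_\perp\|^2-K\|Y\|\|Y_\perp\| .
\end{equation*}
This exceeds $\|Y\|^2$ for large $\nu$, which proves (H) in case (b). In
case (a), $JL=4J$, so $JY$ decays at least as $e^{-4N}$. It drives $Y_\perp$
through a uniformly bounded coupling, and $Y_\perp$ itself decays at a rate
of at least $3/2$. So (H) holds again. In both cases its constants, and
hence $\alpha_0$, are uniform.

\medskip\noindent\textbf{(ii) An invariant cone.} Let
$L_0=\ip{\chi}{L\chi}=3(1+c_s^2)$. The functions $L\chi-L_0\chi$ and
$L^*\chi-L_0\chi$ are isotropic and orthogonal to $\chi$. They therefore pair
only with $W_\perp$, and
\begin{eqnarray}\nonumber
|\ip{L\chi}{W}-L_0W_0|&\le&K_0\|W_\perp\|,\\\nonumber
{\rm Re}\ip{W}{L^*W}&\ge&L_0W_0^2+\tfrac32\|W-W_0\chi\|^2\\\label{co}
&&+\ \nu\|W_\perp\|^2-K_0\|W\|\|W_\perp\| .
\end{eqnarray}
In case (a), we may take $K_0=0$. Indeed, the recursion (\ref{rec}) stays in
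the space of functions $\chi\hat W(\mu)$, and $L^*=4+\nu(1-J)$ on this space
by orthogonality of the Legendre polynomials.

Define
\begin{equation*}
\Lambda=L_0+c(\kappa+b),\qquad \tilde y=y-x-(2\kappa+b)W_0,\qquad
\Phi=\frac{c\,x^2}{b\Lambda}-\|W\|^2 .
\end{equation*}
Then $g=x+(\kappa+b)W_0+\tilde y$, and Eqs.~(\ref{x}) become
\begin{eqnarray}\label{x2}
\partial_sx&=&b(cx+\Lambda W_0)+b\ip{L\chi-L_0\chi}{W}+\gamma\tilde y
-\alpha z^2y,\\\label{y2}
\alpha\,\partial_s\tilde y&=&-\tilde y
-\alpha\big[3y+\partial_sx+(2\kappa+b)\partial_sW_0\big].
\end{eqnarray}
The streaming term does not change $\|W\|$. Equations (\ref{aW}), (\ref{co})
and (\ref{x2}) thus give
\begin{eqnarray}\nonumber
\tfrac12\partial_s\Phi&\ge&\frac{(cx+\Lambda W_0)^2}\Lambda
+\tfrac32\|W-W_0\chi\|^2+\nu\|W_\perp\|^2\\\label{Phi}
&&-\ K(|x|+\|W\|)\big(K_0\|W_\perp\|+|\tilde y|+\alpha z^2|y|\big).
\end{eqnarray}
Where $\Phi\le0$, we have $c|x|/\Lambda\le\sqrt{\gamma/\Lambda}\,\|W\|$, and
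the triangle inequality gives
\begin{equation*}
\big(1-\sqrt{\gamma/\Lambda}\big)\|W\|\le|cx+\Lambda W_0|/\Lambda
+\|W-W_0\chi\| .
\end{equation*}
Since $\gamma+3\le\Lambda\le4+5c$, the first two terms of Eq.~(\ref{Phi})
control $x^2+\|W\|^2$ there. In case (b), we choose $\nu_*$ large enough to
absorb the $K_0$ term. In both cases,
\begin{equation}\label{Phi2}
\Phi\le0\ \Longrightarrow\ \partial_s\Phi\ge K^{-1}(x^2+\|W\|^2)
-K(|x|+\|W\|)(|\tilde y|+\alpha z^2|y|).
\end{equation}

At $z=0$ the solution is stationary and nonzero, with
$\tilde y=-3\alpha y$ and $|y|\le K(|x|+\|W\|)$. For small $\alpha$,
Eq.~(\ref{Phi2}) forces $\Phi>0$ there. Whenever $\Phi\ge0$, we have
$b|W_0|\le\sqrt{\gamma/\Lambda}\,|x|$ and so $x\asymp X$. In particular
$x>0$ at $z=0$.

We claim that, for suitable $K_1$ and a small fixed $z_*\le1$,
\begin{equation}\label{cone}
\Phi>0,\qquad|\tilde y|<K_1\sqrt\alpha\,x\qquad
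\mbox{for }z\le z_1=z_*/\sqrt\alpha .
\end{equation}
These inequalities hold near $z=0$ if $\alpha>0$ is small. As long as they
hold, with $K_1\sqrt\alpha\le1$, we have
\begin{equation*}
|y|+|g|+\|W\|+|\partial_sx|\le Kx,
\end{equation*}
so $x$ cannot reach zero. Moreover
$\partial_sW_0=iz\ip{S\chi}{W}-\ip{L\chi}{W}-cg$. The bracket in
Eq.~(\ref{y2}) is thus at most $K_2x/\sqrt\alpha$, with $K_2$ independent of
$K_1$. Take $K_1=2K_2$.

At a first point where $|\tilde y|=K_1\sqrt\alpha\,x$, Eq.~(\ref{y2}) gives
$\partial_s|\tilde y|\le-K_2x/\sqrt\alpha$. This is less than
$\partial_s(K_1\sqrt\alpha\,x)$ for small $\alpha$, a contradiction. At a
first point where $\Phi=0$, Eq.~(\ref{Phi2}) gives $\partial_s\Phi>0$ for
small $z_*$ and $\alpha$, again a contradiction. This proves the claim. At
$\alpha=0$, the same argument applies with $\tilde y=0$ and $z_1=\infty$.

\medskip\noindent\textbf{(iii) Averages of the bath moments.} For
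$\varphi=\chi$ or $L\chi$, and $0\le s'\le s''\le s_1$, we show that
\begin{equation}\label{av}
\Big|\int_{s'}^{s''}\frac{\ip{\varphi}{W}}{x}ds\Big|\le
K\min\Big\{(1+\nu)e^{-s'/2},\ e^{-s'}+\frac{1+s''-s'}{\sqrt\nu}\Big\}.
\end{equation}

For the first bound, put $\varphi_z=\varphi/(1+izS)$. The angular average of
$|1+izS|^{-2}$ is at most $\pi/(2zv)$. Hence $\|\varphi_z\|$ and
$\|\partial_s\varphi_z\|$ are at most $Kz^{-1/2}$. We also have
$\|L\varphi_z\|\le K(1+\nu)z^{-1/2}$, because $|p\partial_pv|\le v$ and
$|\cD\Delta|\le K\nu(1+\chi)$ by Eq.~(\ref{Del}). Pairing Eq.~(\ref{aW}) with
$\varphi_z$ gives
\begin{equation*}
\ip{\varphi}{W}=-\partial_s\ip{\varphi_z}{W}+O\big((1+\nu)z^{-1/2}x\big).
\end{equation*}
We divide by $x$ and integrate by parts, using $|\partial_sx|\le Kx$. This
proves the first bound.

For the second bound, we pair Eq.~(\ref{aW}) with $S\chi$. Since
$JS^2\chi=c_s^2\chi$,
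\begin{equation*}
c_s^2W_0=\frac1{iz}\partial_s\ip{S\chi}{W}+O\big(x/z+\|W_\perp\|\big).
\end{equation*}
Equation (\ref{co}) also gives
$\frac12\partial_s\|W\|^2\le-\nu\|W_\perp\|^2+Kx^2$. Dividing by $x^2$ and
integrating by parts, we get
\begin{equation*}
\nu\int_{s'}^{s''}\|W_\perp\|^2x^{-2}ds\le K(1+s''-s').
\end{equation*}
One more integration by parts and the Cauchy--Schwarz inequality prove the
second bound for $\varphi=\chi$. The first line of Eq.~(\ref{co}) extends it
to $\varphi=L\chi$.

\medskip\noindent\textbf{(iv) The lower bound.} For $z\le1$, Eq.~(\ref{aX})
gives $|\partial_s\ln X|\le Kz$. So $x\asymp1$ at $z=1$. For
$1\le z\le z_1$, Eq.~(\ref{x2}) reads
\begin{equation*}
\partial_s\ln x=\gamma+\frac{b\ip{(\Lambda-L_0)\chi+L\chi}{W}}{x}
+O(\sqrt\alpha+\alpha z^2).
\end{equation*}
The last term has a bounded integral over $[0,s_1]$. For the middle term, we
use the second bound in Eq.~(\ref{av}) where $z<\nu^3$ and the first where
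$z\ge\max(1,\nu^3)$. Both contributions are bounded uniformly in $\nu$.
Therefore $x\asymp z^\gamma$. At $\alpha=0$ this gives $\cA\asymp1$.

On the interval $[s_1-1,s_1]$, the right side of Eq.~(\ref{av}) is at most
$Kz_1^{-1/6}$. Here we use the first bound if $\nu\le z_1^{1/3}$ and the
second otherwise. Hence $\int_{s_1-1}^{s_1}(g/x)ds\ge1/2$ for small
$\alpha$. By the Cauchy--Schwarz inequality,
\begin{equation*}
\cI\ge\int_{s_1-1}^{s_1}z^3g^2ds\ge K^{-1}z_1^{2\gamma+3},
\end{equation*}
which is Eq.~(\ref{low}). \hfill$\square$

\medskip
For a massless gas, the nominal shear viscosity is $4\rho\tau/15$ \cite{gm}.
The threshold of \cite{bbr} thus corresponds to $H\tau>45/4$. Result 2 covers
this range and gives $G\ge K^{-1}R^{3c}$ throughout it.

\subsection{Variable Dissipative Coefficient}

We now return to the MCG brane with $\Gamma=\Gamma_0V^qT^c$. The choices of
\cite{jir} are $(q,c)=(1,0)$ and $(0,0)$. For $c=0$, Eq.~(\ref{z}) does not
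involve the bath perturbations. Then $W=0$ and $\cA=1$ for any bath,
including the viscous fluid of \cite{jir}.

Define $d_w$ and $d_T$ by $(\ln w)'=-\epsilon d_w$ and
$(\ln T)'=-\epsilon d_T$. Equations (\ref{h}) and (\ref{eps}) give
\begin{equation*}
d_w=\frac f{1-f}+\frac{1-(1+\sigma)(1+\omega)\Xi}{h},\qquad
(\ln R)'=-\epsilon\Big(\frac qh+cd_T-1\Big).
\end{equation*}
Radiation has $d_T=d_w/4$. We differentiate the leading large-$R$ term of
Eqs.~(\ref{P}) and (\ref{main}), and find
\begin{equation}\label{ns}
n_s-1=-\epsilon\mathcal B,\qquad
\mathcal B=3+d_T-d_w+\Big(\gamma+\frac32\Big)\Big(\frac qh+cd_T-1\Big).
\end{equation}
For $c>0$, this assumes that $H\tau$, $j$ and $m_i/T$ are constant along the
trajectory. Otherwise the variation of $\cA$ and $\gamma$ must be added. When
$\mathcal B$ is constant, the running is $\alpha_s=(1-n_s)/N$. The ratio of
the vacuum tensor spectrum to the scalar one is
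\begin{equation}\label{r}
r=\frac{18\epsilon}{h}\,\frac V{\rho_c}\,\frac HT\,\frac1\cI,\qquad
\cI\simeq\frac{\cA^2}2\,\Gamma_E\Big(\gamma+\frac32\Big)(3R)^{\gamma+3/2}.
\end{equation}
Gravitons emitted by the bath \cite{qs} are not included.

We take the values $\omega=1/4$, $\sigma=1$ and $f=3/5$ used in \cite{jir}.
We also take $\Xi\to0$, since the solutions there do not involve $\beta$. For
radiation, $h=5/4$, $d_w=2.3$, $d_T=0.575$ and $\epsilon=2/(3N)$. The
combination of ACT, Planck, lensing and BAO data gives $n_s=0.974\pm0.003$
and $\alpha_s=0.0062\pm0.0052$ \cite{act}, while BICEP/Keck gives $r<0.036$
\cite{bk}. Equation (\ref{ns}) leads to the following values.
\begin{center}
\begin{tabular}{c|c|c|c|c}
$\Gamma$&$\gamma$&$1-n_s$&$N$ at $n_s=0.974$&$\alpha_s$\\\hline
$V$&$0$&$0.650/N$&$25$&$1.0\times10^{-3}$\\
$VT$&$3$&$1.975/N$&$76$&$3.4\times10^{-4}$\\
$T^3$&$9$&$5.925/N$&$228$&$1.1\times10^{-4}$
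\end{tabular}
\end{center}
Here $N=At^f$ is evaluated at the pivot scale. It is a free parameter,
because intermediate inflation needs a separate exit mechanism. The three
runnings are within about one standard deviation of the data. If viscosity
removed the growing mode, the last row would have $1-n_s=1.575/N$, smaller by
a factor of $3.8$.

The observed amplitude fixes $T/H$. For $g_*$ classical massless states,
$w=4g_*T^4/\pi^2$ and $\mathcal P_s=\cI(H/T)^3/(12g_*)$. In the first row with
$R=g_*=100$, the value $\mathcal P_s=2.1\times10^{-9}$ gives
$T/H\simeq10^3$ and $r\simeq2\times10^{-7}V/\rho_c$.

\subsection{Constant Dissipative Coefficient}

For $q=c=0$ and the same parameters, Eq.~(\ref{ns}) gives
$\mathcal B=d_T-0.8$. Radiation then has $n_s=1+0.15/N$. For the fluid of
\cite{jir} with constant $\xi$ and $\rho\propto T^4$, the balance
$4\rho/3=w+3H\xi$ gives $0.25\le d_T\le0.575$. A constant temperature has
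$d_T=0$. In each case the spectrum is blue for every $N$ and is excluded by
the data. We therefore do not recover the red tilt reported for this case in
\cite{jir}. With a radiation bath, a red tilt requires $d_w<2$. This means
$\Xi>1/5$, so the Chaplygin constant cannot be neglected.

\section{Conclusion}

We have derived the scalar spectrum of warm inflation for a bath of
arbitrary mean free path. At large $R$, its growth factor has the exponent
$\gamma=3c[1+\Pi/(\rho+P)]$. The bulk viscous pressure can lower this
exponent by at most one quarter, and shear viscosity does not change it. For
radiation, we have proved $G\ge K^{-1}R^{3c}$ with one constant for all
collision times. The reduced exponents of \cite{gm,bbr} thus do not survive
when the bath is allowed to stream. For intermediate MCG inflation on the
brane at the parameters of \cite{jir}, we have found that $\Gamma=V$ can fit
present data, while constant $\Gamma$ cannot when the Chaplygin constant is
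negligible.

These results hold at leading order in slow roll, for a local friction
$\Gamma(\phi,T)$ and the kinetic model (\ref{boltz}). The amplitude $\cA$ is
determined by the convergent recursion (\ref{rec}), but we have no closed
form for it, and we have not evaluated $K$, $R_0$ or $\nu_*$. For a massive
gas with $H\tau>1/\nu_*$, Result 1 is conditional on (H), and we have not
excluded $\cA=0$.

\end{document}
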